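# The exact range of full abstraction for fair testing in CCS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz proved that the innocent presheaf model of CCS is fully abstract for fair testing when processes and tests range over all infinite terms. He asked whether this remains true for recursive, that is, finitely presented, processes and tests. We let processes, syntactic tests and semantic tests range over three Turing ideals, and give a necessary and sufficient condition for full abstraction. His theorem is the case where all three ideals are maximal.

The answer to his question is negative, even for processes without restriction or internal communication, and even if all hyperarithmetical tests are allowed. On recursive processes, the equivalence of the model is $\Pi^1_1$-complete, whereas equivalence under recursive tests is $\Pi^0_3$-complete. The computable strategies, however, do form a fully abstract model of recursive CCS, in which every element is definable up to equivalence.

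## 1. Introduction

### 1.1 Previous results

Fair testing is due to Brinksma, Rensink and Vogler [BRV95] and to Natarajan and Cleaveland [NC95]. Rensink and Vogler [RV07] characterised it by tree failures and proved it decidable for finite-state processes.

Hirschowitz and Pous [HP12] interpret each CCS term $P$ as an innocent strategy $[\![P]\!]$. The strongest results I know about this kind of model are the following.

* Hirschowitz [H13, H14] proved that $P$ and $Q$ are fair testing equivalent if and only if $[\![P]\!]$ and $[\![Q]\!]$ are. The tests are arbitrary infinite terms on one side and arbitrary strategies on the other.
* Eberhart, Hirschowitz and Seiller [EHS17, Theorem 6.25] proved the analogue for the $\pi$-calculus, together with definability of strategies up to equivalence. They extended it to a general class of success predicates, called poles [EHS17, Definitions 7.40 and 7.42]. Such an extension was conjectured for CCS in [H13]. They too use arbitrary infinite terms.

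These theorems concern uncountable languages, and do not give full abstraction for CCS with its usual finite syntax. The closing remark of [H13] isolates the problem: *if two recursive processes are distinguished by some test, are they distinguished by a recursive test?* To my knowledge, this question has remained open.

### 1.2 New results

A *Turing ideal* is a nonempty class of subsets of $\mathbb N$ that is closed under join and closed downwards under Turing reducibility. The least ideal, $\mathrm{REC}$, consists of the computable sets. The greatest, $\mathrm{ALL}$, consists of all sets.

Terms and strategies are countable objects with evident codes, so we can speak of those that lie in an ideal $\mathcal I$. They are closed under the operations of CCS, and so form a sublanguage and a submodel.

Write $P\le_{\mathcal I}Q$ if $Q$ passes every CCS test in $\mathcal I$ that $P$ passes, in the sense of fair testing. Write $S\sqsubseteq_{\mathcal I}S'$ for the same relation between strategies, with strategies in $\mathcal I$ as tests. Let $\sim_{\mathcal I}$ and $\approx_{\mathcal I}$ be the respective equivalences. Hirschowitz's theorem reads
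$$P\sim_{\mathrm{ALL}}Q\iff[\![P]\!]\approx_{\mathrm{ALL}}[\![Q]\!].$$

A *tree* is a nonempty prefix-closed set $\Theta\subseteq\mathbb N^*$. A *path* of $\Theta$ is a function $f:\mathbb N\to\mathbb N$ all of whose finite prefixes lie in $\Theta$.

**Theorem 1 (exact criterion).** *Let $\mathcal P,\mathcal I,\mathcal J$ be Turing ideals with $\mathcal P\subseteq\mathcal I\cap\mathcal J$, and let $\Gamma$ be a nonempty finite set of channels. The following are equivalent.*

1. *For all terms $P,Q$ in $\mathcal P$ over $\Gamma$: $P\le_{\mathcal I}Q\iff[\![P]\!]\sqsubseteq_{\mathcal J}[\![Q]\!]$.*
2. *For all terms $P,Q$ in $\mathcal P$ over $\Gamma$: $P\sim_{\mathcal I}Q\iff[\![P]\!]\approx_{\mathcal J}[\![Q]\!]$.*
3. *A tree in $\mathcal P$ has a path in $\mathcal I$ if and only if it has a path in $\mathcal J$.*

Take $\mathcal P=\mathcal I$ and $\mathcal J=\mathrm{ALL}$. Then the full model is fully abstract for the sublanguage of terms in $\mathcal I$ exactly when every tree in $\mathcal I$ that has a path has one in $\mathcal I$. These ideals are the $\beta$-models of [Sim09, Chapter VII]. They include $\mathrm{ALL}$, and also countable ideals.

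When $\mathcal I=\mathcal J$, condition 3 is automatic, and more is true. A *pole* is any success predicate that is invariant under weak bisimilarity.

**Theorem 2 (full abstraction and definability at every level).** *Let $\mathcal I$ be a Turing ideal.*

* *(a) For all terms $P,Q$, we have $P\le_{\mathcal I}Q\iff[\![P]\!]\sqsubseteq_{\mathcal I}[\![Q]\!]$. The same holds with any pole in place of fair testing.*
* *(b) Every definite strategy in $\mathcal I$, on any position with an interface, is weakly bisimilar to $[\![P]\!]$ for a term $P$ in $\mathcal I$. Every strategy in $\mathcal I$, definite or not, is fair testing equivalent to such a $[\![P]\!]$.*
* *(c) For $\mathcal I=\mathrm{REC}$, the syntactic tests in (a) and the terms in (b) can be taken to be recursive processes.*

Thus the computable strategies are a fully abstract model of finitely presented CCS. The case $\mathcal I=\mathrm{ALL}$ is the conjecture of [H13] mentioned above, and is the CCS counterpart of the result of [EHS17].

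A *BPP* (basic parallel process) is here a recursive process built from input prefixes, guarded sums and parallel composition only.

**Theorem 3 (recursive processes).**

* *(a) There are BPPs $P,Q$ that pass the same recursive tests, and even the same hyperarithmetical tests, although $[\![P]\!]\not\approx_{\mathrm{ALL}}[\![Q]\!]$.*
* *(b) For every computable ordinal $\xi$, there are two BPPs that are distinguished by a $Y$-computable test if and only if $\emptyset^{(\xi)}\le_T Y$.*
* *(c) If some test distinguishes two recursive processes, then a test computable from Kleene's $\mathcal O$ does.*
* *(d) On recursive processes, $\le_{\mathrm{ALL}}$ and $\sim_{\mathrm{ALL}}$ are $\Pi^1_1$-complete, while $\le_{\mathrm{REC}}$ and $\sim_{\mathrm{REC}}$ are $\Pi^0_3$-complete. Hardness holds already for BPPs.*

*In (a), (b) and (d), the BPPs can be replaced by recursive processes with a single free channel, one of which is a fixed three-state process.*

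Part (a) answers Hirschowitz's question. The two processes cannot both be finite-state (Proposition 10).

### 1.3 Sources of the techniques

Representing effective transition systems by finite specifications goes back to Baeten, Bergstra and Klop [BBK87] and Phillips [Phi93]. The CCS counter used below is standard [Tau89, BGZ03]. Encoding paths of trees as recurring computations follows Harel [Har86]. Simulating counters by tokens and punishing false zero tests is an idea of Jančar [Jan95], adapted to BPP by Hirshfeld [Hir93]. Jančar and Srba [JS04] proved high undecidability of other relations, including $\Pi^1_1$-hardness of weak $\omega$-trace equivalence for BPP.

The main new ingredients are Lemmas 8 and 9. They construct pairs of processes for which *every* distinguishing test computes a path of a prescribed tree.

## 2. Definitions and imported facts

### 2.1 Systems and tests

Fix a finite set $\Gamma$ of channels. A *system* is a labelled transition system with an initial state. Its labels are the *channel actions* $a,\bar a$ for $a\in\Gamma$, the silent action $\tau$, and the tick $\heartsuit$.

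We write $p\Rightarrow p'$ for a possibly empty sequence of $\tau$-steps, and call $p'$ a *silent derivative* of $p$. We write $p\overset{w}{\Rightarrow}p'$ for a sequence of steps whose non-silent labels spell $w$.

Parallel composition is that of CCS. Thus $p\mid t\Rightarrow p'\mid t'$ holds if and only if $p\overset{w}{\Rightarrow}p'$ and $t\overset{\bar w}{\Rightarrow}t'$ for some word $w$ of channel actions. Weak bisimilarity, with $\heartsuit$ visible, is written $\simeq$. It is preserved by parallel composition and restriction [Mil89].

A state is *doomed* if none of its silent derivatives has a $\heartsuit$-transition. Silent derivatives of doomed states are doomed. Let $\mathsf{Fair}$ be the class of systems with no doomed silent derivative. We say that $p$ *passes* $t$ if $p\mid t\in\mathsf{Fair}$, and *fails* $t$ otherwise.

A *pole* is a class of systems closed under $\simeq$. The class $\mathsf{Fair}$ is a pole. Any other pole defines a notion of passing in the same way.

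### 2.2 CCS

As in [H13], *terms* are generated coinductively by
$$P::=P\mid P\quad\big|\quad \nu a.P\quad\big|\quad \textstyle\sum_{i=1}^n\alpha_i.P_i ,$$
where each $\alpha_i$ is a channel action or $\heartsuit$. The empty sum is $0$. Terms have the usual transitions.

A *recursive process* is a finite term that may contain calls $A(\vec a)$, together with finitely many definitions $A(\vec x):=P$. Each body is a finite term in which calls occur only under prefixes. We identify a recursive process with its unfolding, which is a computable term. We omit parameters that are passed on unchanged.

The negative results do not depend on this choice of syntax for tests. They hold against all tests with a computably enumerable transition relation.

### 2.3 The model

We use the concrete description of strategies in [H13, §§3.3, 4.2 and 4.3].

A *strategy* of arity $n$ is a finite, possibly empty, list $D_1\oplus\dots\oplus D_m$ of *definite strategies* of arity $n$. Coinductively, a definite strategy $D$ assigns a strategy $D(b)$ to each basic move
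$$b\in\{\pi^l,\pi^r,\nu,\heartsuit\}\cup\{\iota_j,o_j:1\le j\le n\}.$$
The arity of $D(\nu)$ is $n+1$, and that of every other $D(b)$ is $n$.

A strategy on a position with interface $\Gamma$ will be called a *configuration*. It consists of a finite set of channels containing the public channels $\Gamma$, and a finite set of players. Each player has a list of $n$ channels and a strategy of arity $n$, for some $n$.

A configuration is *definite* if each player's strategy has exactly one summand. A *resolution* of a configuration is obtained by choosing one summand for each player. The configuration $[S,T]$ is the union of $S$ and $T$, sharing only the channels in $\Gamma$.

The translation $[\![P]\!]$ has one player, who knows the channels $\Gamma$. Its strategy is given by the following equations, in which unlisted moves are sent to the empty list and prefixes are identified with basic moves:
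$$[\![P\mid Q]\!]=\langle\pi^l\mapsto[\![P]\!],\ \pi^r\mapsto[\![Q]\!]\rangle,\qquad [\![\nu a.P]\!]=\langle\nu\mapsto[\![P]\!]\rangle,$$
$$[\![\textstyle\sum_i\alpha_i.P_i]\!]=\langle b\mapsto\bigoplus_{i:\,\alpha_i=b}[\![P_i]\!]\rangle .$$

Definite configurations form a transition system. A player with strategy $D$ may do any of the following.

* It may tick, or input or output on a public channel, and continue with a summand of the corresponding $D(b)$.
* It may silently create a private channel and continue with a summand of $D(\nu)$.
* It may silently fork into two players, carrying a summand of $D(\pi^l)$ and a summand of $D(\pi^r)$.
* It may silently synchronise with another player on a common channel, one playing an input and the other an output. Each continues with a summand for the move it played.

By these rules, $[S,T]$ is strongly bisimilar to the parallel composition $S\mid T$ of the two systems.

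Semantic fair testing is defined without this transition system. A configuration $W$ determines, by right Kan extension, a presheaf $\overline W$ on plays. An element of $\overline W$ over a play is a compatible family of states of $W$ on the views of that play. A play is *closed-world* if it consists of forks, channel creations, synchronisations and ticks.

Call $W$ *winning* if every element of $\overline W$ over a tick-free closed-world play extends to an element over a closed-world play containing a tick. Then $S$ *semantically passes* $T$ if $[S,T]$ is winning [H13, §3.4]. This is the notion used in $\sqsubseteq_{\mathcal I}$ and $\approx_{\mathcal I}$.

We import two facts from [H13, §4.3], proved in [H14, §6].

**(F1)** For every term $P$, we have $P\simeq[\![P]\!]$.

**(F2)** Two definite configurations $S,S'$ with the same interface semantically pass the same tests if and only if, for all definite $T$, we have $[S,T]\in\mathsf{Fair}\iff[S',T]\in\mathsf{Fair}$.

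We need a version of (F2) for individual tests.

**Lemma 4.** *$S$ semantically passes $T$ if and only if $D\mid E\in\mathsf{Fair}$ for all resolutions $D$ of $S$ and $E$ of $T$.*

*Proof.* Put $W=[S,T]$. A compatible family of states selects one initial state, that is, one summand, for each player. All its other states descend from the selected ones. Hence $\overline W$ is the disjoint sum of the presheaves of the resolutions of $W$. Winning is a condition on each element separately, so $W$ is winning if and only if all its resolutions are.

It remains to show that a definite $W$ is winning if and only if $W\in\mathsf{Fair}$. Neither property depends on the interface, so take the interface to be empty.

Then $W$ cannot synchronise with a definite test $E$. Therefore $[W,E]\in\mathsf{Fair}$ if and only if $W\in\mathsf{Fair}$ or $E\in\mathsf{Fair}$. By (F2), $W$ is semantically equivalent to $[\![\heartsuit.0]\!]$ if $W\in\mathsf{Fair}$, and to $[\![0]\!]$ otherwise.

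The only tick-free closed-world play accepted by either of these two strategies is the empty play. The first accepts its extension by a tick, and the second accepts no proper extension. So the first is winning and the second is not. Applying the test with no players and no channels gives the claim. ∎

A resolution of $T$ is computable from $T$. So by Lemma 4, definite tests suffice in the definition of $\sqsubseteq_{\mathcal I}$.

For a general pole $\bot$, we say that a definite $S$ passes a definite $T$ if the system $[S,T]$ lies in $\bot$. By Lemma 4, this agrees with semantic fair testing when $\bot=\mathsf{Fair}$.

## 3. Definability and the proof of Theorem 2

A system is *$X$-enumerable* if its states are coded by natural numbers and its transition relation is computably enumerable in the oracle $X$. It is an *$\mathcal I$-system* if it is $X$-enumerable for some $X\in\mathcal I$.

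A *table* is a function $t$ that assigns to each $n\in\mathbb N$ a finite list of pairs $(\mu,n')$. It presents the system with initial state $0$ and these transitions $n\xrightarrow{\mu}n'$. Using a computable bijective coding of lists, we identify tables with elements of $\mathbb N^{\mathbb N}$.

**Lemma 5.**

* *(a) Every $X$-computable term or definite configuration is strongly bisimilar to an $X$-enumerable system.*
* *(b) Every $X$-enumerable system is weakly bisimilar to an $X$-computable table.*
* *(c) Every $X$-computable table is strongly bisimilar to an $X$-computable term.*
* *(d) Every computably enumerable system is weakly bisimilar to a recursive process, which can be computed from an index of the system.*

*Proof.* (a) A derivative of a term is a finite expression built with $\mid$ and $\nu$ from subterms of the original term. Code these subterms by their addresses. Each transition has a finite derivation, which inspects finitely many nodes of the term. So the transitions between codes are $X$-enumerable.

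Likewise, a derivative of a configuration is coded by a finite position together with, for each player, an address in one of the original strategies.

(b) There is a total $X$-computable function $e(x,j)$ with the following properties:

* each value is either "none" or a pair $(\mu,x')$ with $x\xrightarrow{\mu}x'$;
* each transition of $x$ occurs as $e(x,j)$ for infinitely many $j$.

Indeed, let $j$ code a triple $(\mu,x',m)$, and return $(\mu,x')$ if that transition of $x$ is enumerated within $m$ steps.

Take the pairs $(x,j)$ as states, with transitions
$$(x,j)\xrightarrow{\tau}(x,j+1),\qquad (x,j)\xrightarrow{\mu}(x',0)\quad\text{if }e(x,j)=(\mu,x').$$
Relating $x$ to every $(x,j)$ gives a weak bisimulation. Number the pairs so that $(x_0,0)$ gets number $0$, where $x_0$ is the initial state.

(c) Let $c$ be a fresh channel. Put $\tau^\circ=c$, and $\mu^\circ=\mu$ for every other label. Define
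$$U=\bar c.U,\qquad M_n=\sum_{(\mu,n')\in t(n)}\mu^\circ.M_{n'}.$$
The transitions of $\nu c.(U\mid M_n)$ correspond exactly to those of state $n$.

(d) *Step 1: a counter machine.* We use machines with a finite control graph and finitely many counters. An edge either performs a label, or increments a counter, or decrements a positive counter, or checks that a counter is zero. Counter operations are silent. Every total computable function is computed by a deterministic terminating subroutine of such a machine [Min67].

Take $e$ as in (b). The machine first sets $(x,j):=(x_0,0)$. It then repeatedly computes $e(x,j)$ and enters a control state with the following outgoing edges:

* a $\tau$-edge, after which it sets $j:=j+1$;
* if $e(x,j)=(\mu,x')$, a $\mu$-edge, after which it sets $(x,j):=(x',0)$.

Along a run, define the *represented state* to be $x_0$ initially, and to change to $x'$ exactly when an edge of the second kind is crossed. Relate each machine state reached to the state it represents.

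Every machine step either is silent and preserves the represented state, or matches a transition of the represented state. Conversely, suppose $x$ is represented and $x\xrightarrow{\mu}x'$. The machine can finish its current subroutine, silently increase $j$ until $e(x,j)=(\mu,x')$, and cross the $\mu$-edge. So the relation is a weak bisimulation.

*Step 2: counters in CCS.* An ideal counter on channels $i,d,z$ has the transitions
$$N_n\xrightarrow{i}N_{n+1},\qquad N_{n+1}\xrightarrow{d}N_n,\qquad N_0\xrightarrow{z}N_0.$$
Define
$$Z:=z.Z+i.\nu a.(O(a)\mid a.Z),\qquad O(a):=d.\bar a.0+i.\nu b.(O(b)\mid b.O(a)).$$
Put $Z_0=Z$ and, for $n\ge1$,
$$Z_n=\nu a_1\dots a_n.\big(O(a_n)\mid a_n.O(a_{n-1})\mid\dots\mid a_2.O(a_1)\mid a_1.Z\big).$$
Let $Z'_n$ be $Z_n$ with its first component replaced by $\bar a_n.0$. Up to the structural laws for $\mid$, $0$ and $\nu$, the only transitions of these states are
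$$Z_0\xrightarrow{z}Z_0,\qquad Z_n\xrightarrow{i}Z_{n+1},\qquad Z_{n+1}\xrightarrow{d}Z'_{n+1},\qquad Z'_{n+1}\xrightarrow{\tau}Z_n .$$
Relating $N_n$ to $Z_n$ and to $Z'_{n+1}$ shows that $Z\simeq N_0$.

*Step 3: assembly.* Give counter $k$ fresh channels $i_k,d_k,z_k$. Write one definition for each control state, with one summand for each outgoing edge. Use the prefixes $\bar i_k,\bar d_k,\bar z_k$ for counter operations, and $\mu^\circ$ for a label $\mu$.

Put the initial control state in parallel with $U$ and one copy of $Z$ for each counter. Restrict $c$ and all counter channels. With ideal counters in place of the copies of $Z$, this is exactly the machine of Step 1. The result follows because $\mid$ and $\nu$ preserve $\simeq$. All steps are effective. ∎

**Proof of Theorem 2.** Consider three classes: the terms in $\mathcal I$, the definite configurations in $\mathcal I$, and the $\mathcal I$-systems. They represent the same $\simeq$-classes:

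* a term $T$ computes $[\![T]\!]$, and $T\simeq[\![T]\!]$ by (F1);
* a definite configuration in $\mathcal I$ is bisimilar to an $\mathcal I$-system by Lemma 5(a);
* an $\mathcal I$-system is weakly bisimilar to a term in $\mathcal I$ by Lemma 5(b) and (c).

For $\mathcal I=\mathrm{REC}$, Lemma 5(d) adds the recursive processes as a fourth such class.

Let $\bot$ be a pole. If $E$ is a definite configuration and $E\simeq t$, then $[[\![P]\!],E]\simeq P\mid t$. Hence the syntactic and the semantic preorder both amount to
$$P\mid t\in\bot\ \Longrightarrow\ Q\mid t\in\bot\qquad\text{for all $\mathcal I$-systems }t. \tag{1}$$
This proves (a) and the first sentence of (b).

Now let $S$ be any configuration in $\mathcal I$, with resolutions $D_1,\dots,D_m$. By Lemma 4, $S$ passes exactly the tests that all the $D_i$ pass. If $m=0$, these are the tests passed by $\heartsuit.0$. If $m>0$, they are the tests passed by a new state whose only transitions are $\tau$-steps to $D_1,\dots,D_m$. That state is weakly bisimilar to a term in $\mathcal I$. This completes (b).

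Part (c) follows by using the fourth class throughout. ∎

From now on the pole is $\mathsf{Fair}$. We use (1) as the common description of $\le_{\mathcal I}$ and $\sqsubseteq_{\mathcal I}$. A test *separates $p$ from $q$* if $p$ passes it and $q$ fails it.

## 4. The proof of Theorem 1

### 4.1 From processes to trees

We start with a standard normal form.

**Lemma 6.** *For each $\Pi^0_2(X)$ class $\mathcal C\subseteq\mathbb N^{\mathbb N}$ there is, uniformly, an $X$-computable tree $\Theta$ with the following property. An oracle $Y\ge_TX$ computes a member of $\mathcal C$ if and only if it computes a path of $\Theta$.*

*Proof.* Write $\mathcal C=\{f:\forall n\,\exists m\ \varphi(n,f{\restriction}m)\}$ with $\varphi$ decidable in $X$. Put a sequence of pairs $(f(n),h(n))_{n<\ell}$ into $\Theta$ if $\varphi(n,f{\restriction}h(n))$ holds for all $n<\ell$ with $h(n)\le\ell$.

The first component of any path lies in $\mathcal C$. Conversely, from $f\in\mathcal C$ and $X$ one computes a suitable $h$ by search. ∎

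**Lemma 7.** *For $X$-enumerable systems $p,q$ there is, uniformly, an $X$-computable tree $\Theta_{p,q}$ with the following property. For every $Y\ge_TX$, some $Y$-enumerable test separates $p$ from $q$ if and only if $Y$ computes a path of $\Theta_{p,q}$.*

*Proof.* By Lemma 5(b), it suffices to consider $Y$-computable tables $t$. In $p\mid t$ and $q\mid t$, the predicates "$r$ is a silent derivative of the initial state" and "$r$ is not doomed" are $\Sigma^0_1$ in $X$ and $t$, uniformly.

Hence "$p$ passes $t$" is a $\Pi^0_2(X)$ property of $t$. Similarly, "$q$ fails $t$" has the form $\exists k\,\psi(k,t)$ with $\psi$ in $\Pi^0_1(X)$. Apply Lemma 6 to the class of pairs $(k,t)$ such that $p$ passes $t$ and $\psi(k,t)$ holds. ∎

### 4.2 From trees to processes

Choose a channel $a\in\Gamma$ and write $b$ for $\bar a$, so that $\bar b=a$. Define a three-state process by
$$Q_0:=a.Q_1,\qquad Q_1:=a.Q_1+b.Q_0+b.Q_2,\qquad Q_2:=b.Q_2 .$$

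For a tree $\Theta$, define a $\Theta$-enumerable system with initial state $p_\Theta$. Its other states are $Q_0,Q_1,Q_2$, with the transitions above, and the pairs $(\sigma,n)\in\Theta\times\mathbb N$. Writing $\sigma n$ for $\sigma$ extended by $n$, the remaining transitions are
$$
\begin{aligned}
&p_\Theta\xrightarrow{\tau}Q_0,\qquad p_\Theta\xrightarrow{\tau}(\varepsilon,0),\qquad(\sigma,n)\xrightarrow{a}(\sigma,n+1),\\
&(\sigma,n+1)\xrightarrow{b}(\sigma n,0)&&\text{if }\sigma n\in\Theta,\\
&(\sigma,n+1)\xrightarrow{b}Q_0,\qquad(\sigma,n+1)\xrightarrow{b}Q_2&&\text{if }\sigma n\notin\Theta.
\end{aligned}
$$

A block $a^{n+1}b$ codes the number $n$. The pair states behave like $Q_0$ and $Q_1$, except that they cannot enter $Q_2$ while the coded sequence stays in $\Theta$.

**Lemma 8.** *No test separates $p_\Theta$ from $Q_0$. For $Y\ge_T\Theta$, some $Y$-enumerable test separates $Q_0$ from $p_\Theta$ if and only if $Y$ computes a path of $\Theta$.*

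*Proof.* The first statement holds because $Q_0\mid t$ is a silent derivative of $p_\Theta\mid t$.

*A path gives a test.* Let $f$ be a path, and put
$$\alpha=\alpha_0\alpha_1\cdots=a^{f(0)+1}\,b\,a^{f(1)+1}\,b\cdots.$$
Define an $f$-computable test with initial state $t_0$ by
$$t_j\xrightarrow{\bar\alpha_j}t_{j+1},\qquad t_{j+1}\xrightarrow{\bar b}\mathit{ok}\ \text{ if }\alpha_j=b,\qquad \mathit{ok}\xrightarrow{\heartsuit}\mathit{ok}.$$

From $(\varepsilon,0)\mid t_0$, the process stays in pair states, because $f$ is a path. Whenever the test offers the transition to $\mathit{ok}$, the process is in a state $(\sigma,0)$ and cannot perform $b$. So $(\varepsilon,0)\mid t_0$ is doomed, and $p_\Theta$ fails the test.

Every silent derivative of $Q_0\mid t_0$ has one of four forms:

* $Q_0\mid t_j$, with $j=0$ or $\alpha_{j-1}=b$;
* $Q_1\mid t_j$, with $\alpha_{j-1}=a$;
* $Q_2\mid t_j$, with $\alpha_{j-1}=b$;
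* $Q_2\mid\mathit{ok}$.

From the first two forms, one reaches the third by following $\alpha$ through its next $b$ and choosing $Q_2$. From the third, one reaches the fourth, which ticks. So $Q_0$ passes the test.

*A test gives a path.* Let $t$ be $Y$-enumerable and separate $Q_0$ from $p_\Theta$. Call $u\mid t'$ *bad* if it is a doomed silent derivative of $p_\Theta\mid t$ and $u\ne p_\Theta$. A bad state exists, because a doomed state $p_\Theta\mid t'$ has the doomed derivative $(\varepsilon,0)\mid t'$.

Define
$$\rho(\sigma,0)=Q_0,\qquad \rho(\sigma,n+1)=Q_1,\qquad \rho(Q_i)=Q_i.$$
Inspection of the transitions gives two properties.

1. If $u\xrightarrow{x}u'$, then $\rho(u)\xrightarrow{x}\rho(u')$.
2. Every transition $\rho(u)\xrightarrow{x}Q_i$ lifts to a transition $u\xrightarrow{x}u'$ with $\rho(u')=Q_i$, with one exception. The exception is $Q_1\xrightarrow{b}Q_2$ when $u=(\sigma,n+1)$ and $\sigma n\in\Theta$.

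Let $u\mid t'$ be bad. By property 1, $\rho(u)\mid t'$ is a silent derivative of $Q_0\mid t$, so it is not doomed. In particular $u\neq\rho(u)$, and so $u$ is a pair $(\sigma,n)$.

Take a silent run from $\rho(u)\mid t'$ to a state that can tick. The tick belongs to the test, since the $Q_i$ never tick. As $u\mid t'$ is doomed, this run cannot be lifted in full. By property 2, at the first step that cannot be lifted we have
$$u\mid t'\Rightarrow(\sigma',n'+1)\mid t'',\qquad \sigma'n'\in\Theta,\qquad t''\xrightarrow{\bar b}t''',$$
where $\sigma'$ extends $\sigma$. Hence $u\mid t'\Rightarrow(\sigma'n',0)\mid t'''$.

So every bad state $(\sigma,n)\mid t'$ has a silent derivative whose process component is $(\sigma'',0)$, with $\sigma''\in\Theta$ a proper extension of $\sigma$. Every such derivative is again bad, and $Y$ can find one by enumerating silent runs.

Start from one bad state, which is a finite piece of data, and repeat this search. This computes from $Y$ a strictly increasing sequence of nodes of $\Theta$, and hence a path. ∎

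**Proof of Theorem 1.** By Theorem 2, we may replace $[\![P]\!]\sqsubseteq_{\mathcal J}[\![Q]\!]$ by $P\le_{\mathcal J}Q$, and likewise for the equivalences.

$(3)\Rightarrow(1)$. Choose $X\in\mathcal P$ computing $P$ and $Q$. Lemmas 5(a) and 7 give a tree $\Theta_{P,Q}\in\mathcal P$. The ideal $\mathcal I$ contains $X$ and is closed under join. Therefore $P\not\le_{\mathcal I}Q$ if and only if $\Theta_{P,Q}$ has a path in $\mathcal I$. The same holds for $\mathcal J$, so condition 3 gives condition 1.

$(1)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(3)$. Let $\Theta\in\mathcal P$. By Lemma 5, there is a term $P\simeq p_\Theta$ in $\mathcal P$. By Lemma 8, $P\not\sim_{\mathcal I}Q_0$ if and only if $\Theta$ has a path in $\mathcal I$. The same holds for $\mathcal J$, so condition 2 gives condition 3. ∎

## 5. Basic parallel processes

For computable $\Theta$, Lemma 5(d) turns $p_\Theta$ into a recursive process that uses restriction and internal communication. We now show that neither feature is needed.

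**Lemma 9.** *From an index of a computable tree $\Theta$, one can compute BPPs $P,Q$ over eleven channels with the following properties. No test separates $P$ from $Q$. For every oracle $Y$, some $Y$-enumerable test separates $Q$ from $P$ if and only if $Y$ computes a path of $\Theta$.*

*Proof.* **The machine.** Consider a program with variables $\sigma=\varepsilon$ and $n=0$, which repeatedly chooses one of two branches:

* branch $l$: set $n:=n+1$;
* branch $\#$: set $\sigma:=\sigma n$ and $n:=0$, and halt if $\sigma\notin\Theta$.

Implement it as a two-counter machine with both counters initially zero, using Minsky's instruction-by-instruction simulation [Min67]. Label the edges of its control graph by $i_k$ (increment), $d_k$ (decrement) and $z_k$ (successful zero test), for $k=1,2$. Label the two edges at the choice point by $l$ and $\#$. Finally, split each $z_k$-edge, using a new intermediate state, into an edge $z_k$ followed by an edge $y$.

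The result is a deterministic partial automaton, with initial state $q_0$, over
$$\Sigma=\{i_1,i_2,d_1,d_2,z_1,z_2,y,l,\#\}.$$

For $v\in\Sigma^*$, let $c_k(v)$ be the number of occurrences of $i_k$ minus the number of occurrences of $d_k$. Call a finite or infinite word over $\Sigma$

* *nonnegative* if $c_1(u),c_2(u)\ge0$ for all its finite prefixes $u$;
* *controlled* if it labels a walk in the automaton from $q_0$;
* *honest* if $c_k(u)=0$ whenever $uz_ky$ is a prefix of it.

In a controlled word, every $y$ directly follows some $z_k$, and every nonfinal $z_k$ is directly followed by $y$.

A *recurring run* is an infinite word that has all three properties and contains infinitely many $\#$. Such a word describes a correct computation of the machine. Its projection to $\{l,\#\}$ is therefore $l^{f(0)}\#\,l^{f(1)}\#\cdots$ for a path $f$ of $\Theta$. Conversely, a path computes the corresponding recurring run. So $Y$ computes a path if and only if it computes a recurring run.

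**The processes.** Use the letters of $\Sigma$ and two further letters $g,s$ as channels. For $k=1,2$ and each automaton state $q$, define
$$
\begin{aligned}
C_k&:=d_k.0+z_k.C_k,\\
G&:=\textstyle\sum_k i_k.(G\mid C_k)+\sum_k z_k.G+y.G+l.G+\#.G,\\
K&:=\textstyle\sum_k i_k.(K\mid C_k)+\sum_k z_k.y.K+y.G+l.K+\#.K+\#.s.0,\\
H&:=\textstyle\sum_{x\in\Sigma}(x.H+x.0),\\
F_q&:=\textstyle s.0+\sum_{q\xrightarrow{x}q'}x.F_{q'}+\sum_{x\in\Sigma\text{ not enabled at }q}(x.H+x.0),\\[2pt]
Q&:=g.F_{q_0}+g.K,\\
P&:=g.F_{q_0}+g.K+g.G .
\end{aligned}
$$
The branch $F_{q_0}$ checks the control flow. The branch $K$ checks zero tests and forces the test to keep offering $\#$.

We work up to associativity, commutativity and unit laws for $\mid$. For nonnegative $v$, let $C(v)$ be the parallel composition of $c_1(v)$ copies of $C_1$ and $c_2(v)$ copies of $C_2$. For $v\in\Sigma^*$, we have the following facts.

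* **(i)** $G$ can perform $v$ if and only if $v$ is nonnegative. The resulting state is always $G\mid C(v)$.
* **(ii)** If $K$ can perform $v$, then $v$ is nonnegative.
* **(iii)** If $v$ is nonnegative and controlled, then $K\overset{v}{\Rightarrow}L_v\mid C(v)$. Here $L_v=y.K$ if $v$ ends in some $z_k$, and $L_v=K$ otherwise.
* **(iv)** If $v$ is nonnegative and controlled but not honest, then $K\overset{v}{\Rightarrow}G\mid C(v)$.
* **(v)** If $v$ is not controlled, then $F_{q_0}\overset{v}{\Rightarrow}0$.

For (i) and (ii), each $i_k$ creates one $C_k$, each $d_k$ consumes one, and no other letter changes their number. Moreover, $G$ always offers every letter of $\Sigma$ other than $d_1,d_2$.

For (iii), let the copies of $C_k$ perform only the letters $d_k$.

For (iv), write $v=uz_kyu'$ with $c_k(u)>0$. By (iii), $K$ reaches $K\mid C(u)$. Let a copy of $C_k$ perform $z_k$, and let $K$ then use its summand $y.G$. Conclude by (i).

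For (v), enter $H$ at the first illegal letter and move to $0$ at the last letter. If these are the same letter, move directly to $0$.

**No test separates $P$ from $Q$.** Suppose $P$ passes $t$. Every silent derivative of $Q\mid t$ either is a silent derivative of $P\mid t$, or has the form $Q\mid t'$ with $t\Rightarrow t'$.

In the second case, $P\mid t'$ is not doomed. So either $t'$ can reach a tick by itself, or $t'\overset{\bar g}{\Rightarrow}t''$ for some $t''$. In the latter situation, $Q\mid t'\Rightarrow K\mid t''$, which is a silent derivative of $P\mid t$ and so is not doomed. Thus $Q$ passes $t$.

**A recurring run gives a test.** Given a recurring run $\alpha$, define an $\alpha$-computable test $t$ by
$$t\xrightarrow{\bar g}t_0,\qquad t_j\xrightarrow{\bar\alpha_j}t_{j+1},\qquad t_j\xrightarrow{\bar s}\mathit{ok},\qquad \mathit{ok}\xrightarrow{\heartsuit}\mathit{ok}.$$
Since $G$ never performs $s$, the state $G\mid t_0$ is doomed, and $P$ fails $t$.

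We check that $Q$ passes $t$. States with test component $\mathit{ok}$ can tick, so consider the others.

Because $\alpha$ is controlled, the remaining silent derivatives of $F_{q_0}\mid t_0$ have the form $F_q\mid t_j$. Each of them can synchronise on $s$. In particular, $Q\mid t$ itself is not doomed.

The remaining silent derivatives of $K\mid t_0$ have the form
$$L\mid C(v)\mid t_j,\qquad v=\alpha{\restriction}j,\qquad L\in\{L_v,\ s.0\}.$$
This follows by induction on $j$, using three observations:

* when $\alpha_j=z_k$, honesty ensures that no $C_k$ is present to take this letter;
* the component $L_v=K$ is never offered $y$, and $L_v=y.K$ occurs only when $\alpha_j=y$;
* a component $s.0$ persists until $s$ is performed.

If $L=s.0$, the state can synchronise on $s$. If $L=L_v$, it can follow $\alpha$ to the next $\#$ and choose the summand $\#.s.0$. So none of these states is doomed.

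**A test gives a recurring run.** Let $t$ be $Y$-enumerable and separate $Q$ from $P$. Call a pair $(v,t')$ *bad* if

* $v\in\Sigma^*$ is nonnegative,
* $t\overset{\bar g\bar v}{\Longrightarrow}t'$, and
* $G\mid C(v)\mid t'$ is doomed.

A bad pair exists. Indeed, $P\mid t$ has a doomed silent derivative. It is not a silent derivative of $Q\mid t$, since $Q$ passes $t$. Nor has it the form $P\mid t'$, since $P$ has all the transitions of $Q$, and $Q\mid t'$ is not doomed. It therefore arises from the summand $g.G$, and (i) applies.

Let $(v,t')$ be any bad pair. The word $v$ is controlled: otherwise (v) gives $Q\mid t\Rightarrow0\mid t'$, which is doomed because $t'$ cannot reach a tick by itself. The word $v$ is also honest: otherwise (iv) gives $Q\mid t\Rightarrow G\mid C(v)\mid t'$, which is doomed.

By (iii), $L_v\mid C(v)\mid t'$ is a silent derivative of $Q\mid t$, so it is not doomed. Hence $L_v\mid C(v)$ can perform some word $w$ such that $t'$ can perform $\bar w$ and then tick.

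Suppose $w\in\Sigma^*$. Then $vw$ is nonnegative by (ii), so $G\mid C(v)$ can perform $w$ by (i). This contradicts badness. Therefore $w$ has a prefix $w_0s$ with $w_0\in\Sigma^*$. The word $w_0$ contains $\#$, since only the summand $\#.s.0$ enables $s$.

We have shown that there are a word $w_0\in\Sigma^*$ and a state $t''$ such that
$$w_0\text{ contains }\#,\qquad vw_0\text{ is nonnegative},\qquad t'\overset{\bar w_0}{\Longrightarrow}t''.$$
The oracle $Y$ can find such $w_0$ and $t''$ by search. Whichever it finds, $(vw_0,t'')$ is bad, because $G\mid C(vw_0)\mid t''$ is a silent derivative of $G\mid C(v)\mid t'$.

Iterating from one bad pair gives a $Y$-computable infinite word with infinitely many $\#$. All its prefixes are nonnegative, controlled and honest. So it is a recurring run. ∎

## 6. The proof of Theorem 3

From a computable tree $\Theta$, Lemma 9 effectively produces two BPPs $P,Q$ such that, for every ideal $\mathcal I$,
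$$P\not\sim_{\mathcal I}Q\iff Q\not\le_{\mathcal I}P\iff\Theta\text{ has a path in }\mathcal I. \tag{2}$$
Lemmas 8 and 5(d) effectively produce another pair satisfying (2), with one free channel and $Q=Q_0$. The arguments below apply to either pair.

**(a)** By a theorem of Kleene, some computable tree has a path but no hyperarithmetical path [Sac90, §III.1]. Apply (2) to the ideal of hyperarithmetical sets and to $\mathrm{ALL}$. Then use Theorem 2(a).

**(b)** The set $\emptyset^{(\xi)}$, defined along a fixed notation for $\xi$, is the unique member of a $\Pi^0_2$ class [Sac90, §II.4]. Lemma 6 gives a computable tree that has a $Y$-computable path exactly when $\emptyset^{(\xi)}\le_TY$. Apply (2) to the ideal of $Y$-computable sets.

**(c)** By Kleene's basis theorem, every computable tree that has a path has one computable from $\mathcal O$ [Sac90, §III.1]. Apply this to the tree of Lemma 7. Lemma 5(b) and (c) turn the resulting test into an $\mathcal O$-computable term.

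**(d)** *Upper bounds.* By Lemma 7, $P\le_{\mathrm{ALL}}Q$ says that a uniformly computable tree has no path. This is $\Pi^1_1$.

By Theorem 2(c), $P\le_{\mathrm{REC}}Q$ says that, for every recursive process $T$, if $P$ passes $T$ then $Q$ passes $T$. Passing is $\Pi^0_2$, so this is $\Pi^0_3$. The same bounds follow for the equivalences.

*Lower bounds.* Having no path is a $\Pi^1_1$-complete property of computable trees [Sac90, Chapter I]. So (2) gives $\Pi^1_1$-hardness for $\mathrm{ALL}$.

For $\mathrm{REC}$, let $W_e$ be the $e$-th computably enumerable set, and let $W_{e,m}$ be the part enumerated by stage $m$. Put $\sigma$ into $\Theta_e$ if, for each $n<|\sigma|$, one of the following holds:

* $\sigma(n)=0$ and $n\notin W_{e,|\sigma|}$;
* $\sigma(n)=m+1$, where $m$ is the first stage with $n\in W_{e,m}$.

The trees $\Theta_e$ are uniformly computable. Each has exactly one path, and this path is Turing equivalent to $W_e$. By (2), the associated processes are equivalent under recursive tests if and only if $W_e$ is not computable. The same holds for $Q\le_{\mathrm{REC}}P$.

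The set $\{e:W_e\text{ is computable}\}$ is $\Sigma^0_3$-complete [Soa87, §IV.3]. This gives $\Pi^0_3$-hardness. ∎

Taking $W_e$ to be the halting set gives an explicit counterexample to Hirschowitz's question: two BPPs that are distinguished by some test, but only by tests that compute the halting problem.

Replacing parallel tests by arbitrary recursive contexts cannot make the full model fully abstract. The relation "$C[P]\in\mathsf{Fair}\iff C[Q]\in\mathsf{Fair}$ for all recursive contexts $C$" is still $\Pi^0_3$. It therefore differs from the $\Pi^1_1$-complete equivalence of the model.

## 7. The finite-state boundary

One process in our counterexamples can have three states. We finish by checking that both cannot be finite-state. This is close in spirit to the decidability theorem of [RV07], and is included only to show sharpness.

**Proposition 10.** *Let $p$ and $q$ have finite state sets $A$ and $B$. If some test separates $p$ from $q$, then a test with at most $2^{|A|+|B|}$ states does.*

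*Proof.* Let $t$ separate $p$ from $q$. For each state $t'$ of the test, put
$$\theta(t')=\big(\{u\in A:u\mid t'\in\mathsf{Fair}\},\ \{v\in B:v\mid t'\text{ is doomed}\}\big).$$
Form the test whose states are the values of $\theta$, whose initial state is $\theta(t)$, and whose transitions are the images of the original transitions.

Every transition of a composite state $u\mid\theta(t')$ is the image of a transition of $u\mid t''$, for some $t''$ with $\theta(t'')=\theta(t')$. Both membership in $\mathsf{Fair}$ and being doomed are preserved by silent steps. Hence each of the sets
$$\{\,u\mid(A',B'):u\in A'\,\},\qquad\{\,v\mid(A',B'):v\in B'\,\},$$
where $(A',B')$ ranges over the values of $\theta$, is closed under silent steps.

Every state in the first set can reach a tick, by taking the image of a run with the original test. This set contains $p\mid\theta(t)$, so $p$ passes the new test.

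No state in the second set has a tick transition, so all its states are doomed. The image of a silent run from $q\mid t$ to a doomed state ends in this set. So $q$ fails the new test. ∎
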